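# A composition product for colored $\mathfrak{gl}_N$ link homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rose and Wedrich decomposed the colored Khovanov–Rozansky homology of a polynomial $P_1P_2$ into the homologies of $P_1$ and $P_2$. Their theorem requires coprime factors and complex coefficients, and it forgets the quantum grading. We remove all three restrictions. The integral equivariant $\mathfrak{gl}_{M+N}$ complex of any colored diagram has a bigraded filtration whose quotients are explicit Koszul complexes on tensor products of $\mathfrak{gl}_M$ and $\mathfrak{gl}_N$ complexes. Inverting the resultant gives the Rose–Wedrich decomposition, at chain level and over every commutative ring. Setting the deformation parameters to zero categorifies Jaeger's composition product for links.

## 1. Introduction

### 1.1. Known results

Let $R_n=\mathbb Z[X_1,\dots,X_n]^{S_n}$, with $\deg X_i=2$. Let $D$ be a diagram of a framed oriented link colored by exterior powers, or more generally of a knotted web. We call the exterior exponent of a strand its *thickness*. The diagram has a complex $C_n(D)$ of graded free $R_n$-modules [RoW, ETW].

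A monic polynomial $P$ of degree $n$ over a commutative ring $\Lambda$ defines a map $R_n\to\Lambda$ sending $\prod(X-X_i)$ to $P$. Put $C_P(D)=C_n(D)\otimes_{R_n}\Lambda$. For $P=X^n$ its homology is the Khovanov–Rozansky homology $\mathrm{KhR}_n(D;\Lambda)$.

Generalizing results of Lee, Gornik and Wu, Rose and Wedrich [RW] proved the following. If $P=\prod_j(X-\lambda_j)^{N_j}\in\mathbb C[X]$ with distinct $\lambda_j$, and the components of $L$ have thicknesses $\mathbf a$, then
$$H\big(C_P(L(\mathbf a))\big)\cong\bigoplus_{\sum_j\mathbf b_j=\mathbf a}\ \bigotimes_j\mathrm{KhR}_{N_j}(L(\mathbf b_j);\mathbb C).\tag{1}$$
Wedrich [We] proved a reduced version. Morrison, Walker and Wedrich [MWW] made (1) functorial for uncolored links and extended it to skein lasagna modules. These results are over $\mathbb C$ and forget the quantum grading. They also need distinct $\lambda_j$. For example, the trefoil has $\dim\mathrm{KhR}_n=3n-2$ over $\mathbb C$, which is not additive in $n$.

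For link *polynomials* there is a formula that keeps the variable $q$, namely Jaeger's composition product [J] (see [GG] for a recent treatment). Wagner [Wa] lifted it to the homology of *crossingless* graphs by comparing graded dimensions, and Wu [Wu2] extended the graph formula to all thicknesses. Dowlin [Do] related it to a filtration of the knot Floer cube. I know of no earlier lift to the $\mathfrak{gl}_{M+N}$ complex of a link for general $M,N$.

We show that (1) and Jaeger's formula are specializations of one theorem.

### 1.2. The main theorem

Fix $n=M+N$, $A=\{1,\dots,M\}$ and $B=\{M+1,\dots,n\}$. Put
$$R=\mathbb Z[X_1,\dots,X_n]^{S_M\times S_N}=R_M\otimes R_N,\qquad \Delta=\prod_{i\in A,\,j\in B}(X_i-X_j).$$
Thus $R$ is the coefficient ring of the universal pair of monic polynomials of degrees $M,N$, and $\Delta$ is their resultant.

A *flow* on $D$ assigns nonnegative integers to the edges of the underlying planar graph, so that inflow equals outflow at every vertex and crossing. Draw $D$ so that the edges at each vertex or crossing point in the same direction. The rotation number of a flow is
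$$\operatorname{rot}(a)=\sum_e a(e)\cdot(\text{total turning of }e)/2\pi .$$

A *splitting* $f=(a,b)$ is a pair of flows, called *red* and *blue*, whose sum is the thickness. At a crossing $x$ of sign $\varepsilon_x$, let $a_o,b_o$ be their values on the incoming overstrand and $a_u,b_u$ their values on the incoming understrand. Put
$$k_x=a_o-a(\text{outgoing overstrand}).$$
Conservation gives $k_x\le\min(a_o,b_u)$. Call $f$ *admissible* if $k_x\ge0$ for all $x$. An admissible $f$ defines two knotted web diagrams.

* $D_f^A$ is $D$ with thickness $a$ away from the crossings. At $x$, a strand $a_o$ crosses over a strand $a_u$. Just after the crossing, a rung of thickness $k_x$ runs from the overstrand to the understrand.
* $D_f^B$ is defined in the same way from $b$, but its rung of thickness $k_x$ runs from the understrand to the overstrand.

Edges of thickness $0$ may always be deleted. Let $U^A_x,U_x^B$ be the alphabets of the two rungs, and let $e_m$ be the elementary symmetric polynomials. Define $K_f$ to be the Koszul complex of the commuting operators
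$$e_m(U^A_x)-e_m(U^B_x)\qquad(x\text{ a crossing},\ 1\le m\le k_x)$$
on $C_M(D^A_f)\otimes_{\mathbb Z}C_N(D^B_f)$. Write $t,q$ for the homological and quantum shifts. The two-term factor for $(x,m)$ has shifts $1\to tq^{-2m}$ if $x$ is positive, and $t^{-1}q^{2m}\to1$ if $x$ is negative. Finally, put
$$\nu(f)=M\operatorname{rot}(b)-N\operatorname{rot}(a)+\tfrac12\sum_x\varepsilon_xk_x\,(a_o-b_o-a_u+b_u).$$

**Theorem A.** *For every knotted web diagram $D$, the complex $C_{M+N}(D)\otimes_{R_n}R$ has a finite filtration by graded subcomplexes, with one quotient $C^f(D)$ for each splitting $f$. The quotients are complexes of graded free $R$-modules, and there are homotopy equivalences preserving both gradings*
$$C^f(D)\simeq\begin{cases}q^{\nu(f)}K_f&\text{if $f$ is admissible,}\\0&\text{otherwise.}\end{cases}$$
*Hence $C_{M+N}(D)\otimes R$ is homotopy equivalent to $\bigoplus_{f\text{ admissible}}q^{\nu(f)}K_f$, with a strictly triangular term added to the differential.*

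### 1.3. Consequences

Theorem A specializes to any monic $P_1,P_2$ over any commutative ring. Since it is homogeneous, every specialization respects the quantum filtration.

**Corollary B (coprime factors).** *Let $\Lambda$ be any commutative ring. Let $P_1,\dots,P_l\in\Lambda[X]$ be monic, with any two generating the unit ideal. For every colored link there is a homotopy equivalence over $\Lambda$*
$$C_{P_1\cdots P_l}(L(\mathbf a))\simeq\bigoplus_{\sum_j\mathbf b_j=\mathbf a}\ \bigotimes_jC_{P_j}(L(\mathbf b_j)).$$
*In particular, (1) holds over every field. For an uncolored knot $K$ there is a spectral sequence from $\mathrm{KhR}_{M+N}(K;\mathbb Z)$ to $\mathrm{KhR}_M(K;\mathbb Z)\oplus\mathrm{KhR}_N(K;\mathbb Z)$.*

**Corollary C (no deformation).** *There is a spectral sequence of bigraded abelian groups*
$$\bigoplus_{f\text{ admissible}}q^{\nu(f)}H(K_f\otimes_R\mathbb Z)\ \Longrightarrow\ \mathrm{KhR}_{M+N}(D;\mathbb Z).$$
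*Writing $\langle D\rangle_n$ for the graded Euler characteristic, it categorifies the identity*
$$\langle D\rangle_{M+N}=\sum_{f\text{ admissible}}q^{\nu(f)}\prod_x\prod_{m=1}^{k_x}(1-q^{-2m\varepsilon_x})\ \langle D^A_f\rangle_M\,\langle D^B_f\rangle_N .$$

For uncolored links this identity is Jaeger's formula. For example, the counterclockwise closure of one positive crossing has three admissible splittings, and the identity reads
$$-q^{-M-N}[M+N]=-q^{-2N-M}[M]-q^{2M-N}[N]+q^{M-N}(q-q^{-1})[M][N].$$

Iterating Theorem A lifts the $R$-matrix state sum [T] to the chain level. A *state* of an uncolored link diagram labels its edges by $1,\dots,n$ so that one of two things happens at each crossing:

* both strands keep their labels; or
* the overstrand enters with label $i$, the understrand enters with label $j>i$, and they exchange labels. We call this a *turn*.

Let $c_i$ be the flow formed by the edges labeled $i$.

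**Corollary D (vertex model).** *For an uncolored link diagram, $C_n(D)\otimes\mathbb Z[X_1,\dots,X_n]$ is homotopy equivalent to a filtered complex with one quotient for each state. This quotient is the Koszul complex of the elements $X_i-X_j$, one for each turn. Its graded rank is*
$$q^{\sum_i(2i-n-1)\operatorname{rot}(c_i)}\prod_{x\text{ with equal labels}}(t/q)^{\varepsilon_x}\prod_{x\text{ a turn}}\big(q^{\varepsilon_x}+(t/q)^{\varepsilon_x}\big).$$

For $n=2$, compare the complex of Droz and Wagner [DW].

We do not compute the triangular term in Theorem A, and we do not address naturality under link cobordisms.

### 1.4. Method

We embed the state space of each web in a vector space with a basis of colorings. We then show that it is triangular with respect to an order given by height functions, with diagonal blocks exactly the products of $\mathfrak{gl}_M$ and $\mathfrak{gl}_N$ state spaces (Theorem 5). This is modeled on stable envelopes [MO] and on the codimension-one arguments of equivariant localization. Crossings are handled by inserting digons and sliding forks, a technique used by Wu [Wu1].

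## 2. Conventions and quoted results

Webs are closed and planar. Each vertex is a merge or a split. Its two thin edges are called $L$ and $R$ (left and right, looking along the orientation).

Foams lie in $\mathbb R^2\times[0,1]$ and are composites of *basic foams*. These are traces of isotopies, decorations of a facet by a symmetric polynomial, (co)associativity foams, digon cups and caps, zips, unzips, cups, caps and saddles. Flows and splittings on foams assign numbers to facets, additively at bindings.

A flow $u$ has a *height function* $h_u$ on the complementary regions. It vanishes on the unbounded region and increases by the value of $u$ when one crosses an edge or facet from right to left.

A *coloring* $c=(c_1,\dots,c_n)$ of a web or foam is a tuple of $\{0,1\}$-valued flows whose sum is the thickness. The indices are called *pigments*. The decoration of a facet is evaluated on those $X_i$ for which $c_i=1$ on that facet. Let $P_G(c)$ be the product of these values over a foam $G$.

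For $\{0,1\}$-flows $u,v$ on $G$, let $G_u$ be the surface supporting $u$, and let $G_{uv}$ be the surface supporting $u-v$. If $G$ is closed, let $\theta(u,v)$ be the number of circles along which $G_u$ and $G_v$ separate with $u$ on the left. The Robert–Wagner evaluation [RoW] is
$$\langle G\rangle=\sum_c(-1)^{\sum_i i\chi(G_{c_i})/2+\sum_{i<j}\theta(c_i,c_j)}\,P_G(c)\prod_{i<j}(X_i-X_j)^{-\chi(G_{c_ic_j})/2}\ \in R_n.\tag{2}$$
(For the opposite left–right convention, exchange the arguments of $\sigma$ below.) The state space $F_n(\Gamma)$ is the $R_n$-span of the foams $\emptyset\to\Gamma$, modulo the kernel of the pairing with foams $\Gamma\to\emptyset$. A foam has degree $\deg P_G-\sum_{i<j}\chi(G_{c_ic_j})$, for any coloring $c$.

Consider an upward crossing with incoming thicknesses $l$ on the left and $r$ on the right. For $0\le s\le\min(l,r)$, let $W_s$ be the square web with a lower rung $r-s$ running leftward and an upper rung $l-s$ running rightward. Its right side has thickness $s$. The foams $W_s\to W_{s\pm1}$ consist of the cylinder over this graph and a horizontal disc of thickness $1$ filling the square. A positive crossing has its overstrand entering on the left. Positive and negative crossings are replaced, respectively, by the Rickard complexes
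$$W_0\to tq^{-1}W_1\to t^2q^{-2}W_2\to\cdots,\qquad \cdots\to t^{-2}q^2W_2\to t^{-1}qW_1\to W_0 .$$
Applying $F_n$ to the total complex gives $C_n(D)$. Other conventions differ by grading shifts and mirror images.

We use three standard facts.

**(F1)** $F_n(\Gamma)$ is graded free of finite rank, and every $R_n$-linear functional on it is a combination of foams $\Gamma\to\emptyset$. Its graded rank is the MOY evaluation [RoW, §3]. By [Ro], this evaluation equals
$$\sum_cq^{-\sum_{i<j}\rho_\Gamma(c_i,c_j)}.$$
Here $\rho_\Gamma(u,v)$ is the number of counterclockwise circles minus the number of clockwise circles in the oriented multicurve $u-v$.

**(F2)** (Co)associativity foams are isomorphisms. Suppose $\Gamma'$ is obtained by inserting a digon, with alphabets $Y',Y''$, into an edge of $\Gamma$ with alphabet $Y$. Then decorated digon cups give an isomorphism [QR, RoW]
$$F_n(\Gamma)\otimes_{\mathrm{Sym}(Y)}\mathrm{Sym}(Y'|Y'')\to F_n(\Gamma').$$

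**(F3)** Sliding a vertex over or under a strand, with all strands pointing upward, is a homotopy equivalence. Its maps and homotopies are combinations of foams supported in the disc of the move. See [ETW, Theorem 3.5] and [Wan, §2.4] for the integral equivariant statement. In our normalization, which is that of [HRW, Proposition 2.27], there is no grading shift.

## 3. State spaces as lattices

Let $T=\mathbb Z[X_1,\dots,X_n]$ and let $Q$ be its fraction field. Everything in this section also holds, with the same proofs, after replacing $\mathbb Z$ by $\mathbb F_p$.

### 3.1. Local weights

At a vertex where $u$ and $v$ separate, the curve $u-v$ has a cusp. The cusp is a clockwise half-turn if $u$ is on the left, and a counterclockwise half-turn otherwise. Therefore
$$\rho_\Gamma(u,v)=\operatorname{rot}(u)-\operatorname{rot}(v)+\tfrac12\sum_{\text{vertices}}(u_Rv_L-u_Lv_R).\tag{3}$$
For a foam $G:\Gamma\to\Gamma'$ put
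$$\delta_G(u,v)=\tfrac12\big(\rho_{\Gamma'}(u,v)-\rho_\Gamma(u,v)-\chi(G_{uv})\big),\qquad\gamma_G(u)=\delta_G(u,0).$$
Both are additive under composition. Using (3), and counting extrema and saddles of $G_{uv}$, we obtain the following values.

| Basic foam | $\delta_G(u,v)$ |
|---|---|
| isotopy, decoration, (co)associativity | $0$ |
| digon cup | $-u_Lv_R$ |
| digon cap | $-u_Rv_L$ |
| zip | $u_Rv_L$ |
| unzip | $u_Lv_R$ |
| cup or cap | $uv-u$ or $uv-v$ |
| saddle | $u-uv$ or $v-uv$ |

In the last two rows $u,v$ denote the values on the facet concerned, and the choice depends only on its orientation. In particular $\gamma_G$ extends to an additive integer-valued function of arbitrary flows.

We also need a local form of the sign $\theta$. Triangulate $G$. For an open simplex $\tau$, let $h_u^-(\tau)$ and $h_u^+(\tau)$ be the minimum and maximum of $h_u$ over the adjacent regions. They are attained on the rightmost and leftmost regions, so they are additive in $u$. Define
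$$\sigma_G(u,v)=\sum_{\tau\not\subset\Gamma\times\{0\}}\big(h_u^+(\tau)-h_u^-(\tau)\big)\,h_v^-(\tau)\pmod 2 .$$
This is an Euler characteristic integral, so it is independent of the triangulation. It is additive in $u$, in $v$, and under composition. A part of $G$ that is a product contributes $0$.

**Lemma 1.** *If $G$ is closed and $u,v$ are $\{0,1\}$-flows, then $\sigma_G(u,v)\equiv\theta(u,v)\pmod 2$.*

*Proof.* The factor $h^+_u-h^-_u$ is the indicator function of $G_u$. Near a binding or singular point, two or three thin sheets merge, and each of $u,v$ runs in at most one of them. The function $h_v^-$ is constant on $G_u$ there, unless the sheet of $v$ lies to the right of the sheet of $u$. In that case it is larger by $1$ where $u$ has separated from $v$.

So $h^-_v|_{G_u}$ is locally constant off the $\theta(u,v)$ circles, is constant along each of them, and jumps by $1$ across each. Hence $\sigma_G(u,v)$ is congruent to the Euler characteristic of the closure of the set where $h_v^-$ is odd. This closure is a compact orientable surface with $\theta(u,v)$ boundary circles. ∎

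Define
$$\mathrm{wt}_n(G,c)=(-1)^{\sum_i i\gamma_G(c_i)+\sum_{i<j}\sigma_G(c_i,c_j)}\,P_G(c)\prod_{i<j}(X_i-X_j)^{\delta_G(c_i,c_j)} .$$
This is unchanged by deleting facets of thickness $0$.

Let $V_n(\Gamma)$ be the $Q$-vector space with basis $[c]$, indexed by the colorings of $\Gamma$. Give $[c]$ the degree $-\sum_{i<j}\rho_\Gamma(c_i,c_j)$. Let $V(G):V_n(\Gamma)\to V_n(\Gamma')$ be the map whose matrix entries are the sums of $\mathrm{wt}_n(G,c)$ over colorings with given boundary values. Then $V$ is a functor and $V(G)$ has degree $\deg G$. By Lemma 1, $V(G)=\langle G\rangle$ for closed $G$.

**Lemma 2.** *The map $G\mapsto V(G)(1)$ is a natural, degree-preserving embedding $F_n(\Gamma)\subset V_n(\Gamma)$. It takes an $R_n$-basis to a $Q$-basis. This basis and the basis $\{[c]\}$ have the same span over $T[(X_i-X_j)^{-1}:i\ne j]$.*

*Proof.* By (F1), choose a basis $G_m$ and a dual basis $G_m'$ of combinations of foams. Then $V(G'_m)V(G_{m'})$ is the Kronecker delta, and the number of $G_m$ equals the number of colorings. So the $V(G_m)$ form a $Q$-basis, and
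$$\xi=\sum_mV(G_m')(\xi)\,V(G_m)\qquad\text{for all }\xi\in V_n(\Gamma).\tag{4}$$
Taking $\xi=V(G)$ shows that $V(G)$ depends only on the class of $G$ in $F_n(\Gamma)$. Taking $\xi=[c]$ gives the last claim, because all weights lie in the stated ring. ∎

### 3.2. Inverting the resultant

A coloring determines the splitting $a=\sum_{i\in A}c_i$, $b=\sum_{j\in B}c_j$. Write $\Gamma_a$ for $\Gamma$ with thickness $a$. Then $V_n(\Gamma)=\bigoplus_fV_f$, where $V_f$ has as basis the pairs of colorings of $\Gamma_a$ and $\Gamma_b$. Let $\mathrm{pr}_f$ be the projection onto $V_f$. Lemma 2 gives free $R$-submodules
$$F(\Gamma):=F_n(\Gamma)\otimes_{R_n}R\subset V_n(\Gamma),\qquad L_f:=q^{\mu(f)}F_M(\Gamma_a)\otimes F_N(\Gamma_b)\subset V_f .$$
By (3), the shift is
$$\mu(f)=M\operatorname{rot}(b)-N\operatorname{rot}(a)+\tfrac12\sum_{\text{vertices}}(a_Lb_R-a_Rb_L).\tag{5}$$
By (F1), the graded ranks satisfy
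$$\operatorname{grk}F(\Gamma)=\sum_f\operatorname{grk}L_f.\tag{6}$$

Let a coloring $c$ of an undecorated foam $G$ induce the splitting $(\alpha,\beta)$. Write $G_\alpha$ for $G$ with thickness $\alpha$. Additivity of $\sigma$ and $\gamma$ gives
$$\mathrm{wt}_n(G,c)=(-1)^{\sigma_G(\alpha,\beta)+M\gamma_G(\beta)}\,\mathrm{wt}_M(G_\alpha,c|_A)\,\mathrm{wt}_N(G_\beta,c|_B)\prod_{i\in A,\,j\in B}(X_i-X_j)^{\delta_G(c_i,c_j)}.\tag{7}$$
The sign depends only on the splitting. We call the last product the *cross factor*.

**Proposition 3.** $F(\Gamma)[\Delta^{-1}]=\bigoplus_fL_f[\Delta^{-1}]$.

*Proof.* By the table, the cross factor of a basic foam is a product of terms
$$\prod_{y\in Y,\,y'\in Y'}(y-y')^{\pm1}.$$
Here $Y$ is the red alphabet of a facet or all of $\{X_i\}_{i\in A}$, and $Y'$ is the blue alphabet of a facet or all of $\{X_j\}_{j\in B}$. Symmetric polynomials in the complementary alphabets are also decorations with coefficients in $R$. So each of these resultants divides $\Delta$ as a decoration, and its inverse is a decoration over $R[\Delta^{-1}]$.

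A decoration of $G$ is a sum of products of red and blue decorations. By (7), every basic foam, and hence every foam, therefore preserves the modules on the right-hand side. Applying this to foams $\emptyset\to\Gamma$ gives the inclusion $\subset$. Applying it to the $G'_m$ in (4) gives $\supset$. ∎

### 3.3. A divisibility estimate

Fix $i<j$. Put $z=X_i-X_j$, and let $O=T_{(z)}$, a discrete valuation ring.

**Lemma 4.** *Suppose $c_i-c_j$ has $\kappa_+$ counterclockwise and $\kappa_-$ clockwise circles. If $\lambda\in Q$ and $\lambda[c]\in F_n(\Gamma)\otimes O$, then $\lambda\in z^{\kappa_+}O$.*

*Proof.* We first reduce to $(i,j)=(1,2)$. Let $\bar G$ be the reflection of $G$ in a horizontal plane. Extend the form $(G,H)=\langle\bar G\circ H\rangle$ bilinearly to $V_n(\Gamma)=F_n(\Gamma)\otimes Q$.

For a coloring of $G:\emptyset\to\Gamma$ extending $c$, we have $\delta_{\bar G}=\delta_G-\rho_\Gamma$. Moreover $\sigma_{\bar G}-\sigma_G$ is a sum over simplices of $\Gamma$, so it depends only on $c$. Hence the basis $\{[c]\}$ is orthogonal, and
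$$([c],[c])=\pm\prod_{i'<j'}(X_{i'}-X_{j'})^{-\rho_\Gamma(c_{i'},c_{j'})}.$$
The conclusion of the lemma is thus equivalent to $(\lambda[c],\lambda[c])\in z^{\kappa_++\kappa_-}O$.

The group $S_n$ acts semilinearly on $F_n(\Gamma)\otimes_{R_n}Q$, compatibly with the form and with decorations. The lines $Q[c]$ are the joint eigenspaces of the edge decorations, so $S_n$ permutes them by permuting pigments. The reformulated statement is therefore $S_n$-invariant, and we may assume $(i,j)=(1,2)$.

Apply Proposition 3 with $(2,n-2)$ in place of $(M,N)$. Its resultant is a unit in $O$, and the coordinates of elements of $F_{n-2}$ lie in $O$. Taking the coordinate at $(c_3,\dots,c_n)$ gives
$$\lambda[c_1,c_2]\in F_2(\Gamma')\otimes O,\qquad\Gamma'=\Gamma_{c_1+c_2}.$$

The edges of thickness $1$ in $\Gamma'$ form $\kappa_++\kappa_-$ circles. There is an undecorated $\mathfrak{gl}_2$ foam $G:\Gamma'\to\emptyset$ whose part of thickness $1$ consists of disjoint discs, one for each circle. This is a cap foam in the sense of [BHPW].

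Here is a construction. Cap the circles by disjoint discs, and extend the parity of the height function of $\Gamma'$ so that it changes exactly across the discs. In the plane, write the height as the integer of that parity nearest to a smooth function $g$. Extend $g$ generically upward, with $|g|<1$ far away. The jump locus of the nearest integer of the prescribed parity is $G$.

Since discs are simply connected, $(c_1,c_2)$ extends uniquely over $G$. For this extension
$$\delta_G=\tfrac12\big(-(\kappa_+-\kappa_-)-(\kappa_++\kappa_-)\big)=-\kappa_+.$$
The map $V(G)$ sends $F_2(\Gamma')\otimes O$ into $O$, so $\lambda z^{-\kappa_+}\in O$. ∎

## 4. The triangular decomposition

For a splitting $f=(a,b)$ put $h_f=h_a$. Write $g\le f$ if $h_g\le h_f$ everywhere. This is a partial order on splittings.

**Theorem 5.** *There are degree-preserving $R$-linear maps $s_f:L_f\to F(\Gamma)$ such that $\mathrm{pr}_fs_f=\mathrm{id}$, $\mathrm{pr}_gs_f=0$ unless $g\le f$, and $F(\Gamma)=\bigoplus_fs_f(L_f)$.*

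*Proof.* **Step 1.** We claim, over $\mathbb Z$ or $\mathbb F_p$, that if $\xi\in F(\Gamma)$ and $\mathrm{pr}_g\xi=0$ for all $g>f$, then $\mathrm{pr}_f\xi\in L_f$.

By Proposition 3, the coordinates of $\mathrm{pr}_f\xi$ in a basis of $L_f$ lie in $R[\Delta^{-1}]$. It suffices to show that they lie in $O=T_{(z)}$ for every $z=X_i-X_j$ with $i\in A$, $j\in B$. By Lemma 2 for $M$ and $N$, the module $L_f\otimes O$ is the $O$-span of the $[c]$ inducing $f$. So we fix such a $c$ and show that the coefficient $\xi_c$ lies in $O$.

Call $c'$ a *neighbor* of $c$ if it arises by exchanging $i$ and $j$ along some set of circles of $c_i-c_j$, possibly the empty set. The neighbors are exactly the colorings whose edge alphabets agree with those of $c$ after setting $X_i=X_j$. We multiply $\xi$ by the following decorations, which have coefficients in $T$.

* For each non-neighbor $c'$, choose an edge and an $e_m$ whose values at $c$ and $c'$ differ modulo $z$. Use $e_m$ minus its value at $c'$. This vanishes at $c'$ and is a unit of $O$ at $c$.
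* For each counterclockwise circle of $c_i-c_j$, choose an edge on it. Use $e_1$ minus the value it takes after the exchange on that circle. This vanishes at every neighbor in which that circle is exchanged, and equals $\pm z$ at $c$.

The remaining neighbors $c'\ne c$ arise by exchanging clockwise circles only. Such an exchange subtracts the circle from the red flow, so it raises the red height by $1$ inside the circle. These $c'$ therefore induce splittings $g>f$, and $\xi_{c'}=0$.

The product is thus a unit times $z^{\kappa_+}\xi_c[c]$, and it lies in $F_n(\Gamma)\otimes O$. Lemma 4 gives $\xi_c\in O$, proving the claim.

**Step 2.** List the splittings as $f_1,\dots,f_w$, in any order refining $\le$. Let $F_{\le m}\subset F(\Gamma)$ be the common kernel of the $\mathrm{pr}_{f_{m'}}$ with $m'>m$. Step 1 gives exact sequences
$$0\to F_{\le m-1}\to F_{\le m}\xrightarrow{\ \mathrm{pr}_{f_m}\ }L_{f_m}.$$
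Over $\mathbb F_p$, comparing Hilbert series with (6) shows that all the right-hand maps are surjective.

Over $\mathbb Z$ we use descending induction on $m$. Suppose the maps with index greater than $m$ are surjective. Their targets are free, so they split, and their kernels commute with reduction modulo $p$. Thus $F_{\le m}\otimes\mathbb F_p$ is the corresponding module over $\mathbb F_p$. So $F_{\le m}\to L_{f_m}$ is surjective modulo every prime. Each graded piece of its cokernel is a finitely generated abelian group, so the cokernel is zero.

**Step 3.** Given $f$, choose the list so that it begins with the set $\{g:g\le f\}$. Let $s_f$ be a homogeneous section of the resulting surjection onto $L_f$. It has the first two properties. For any one fixed list, these maps split all the sequences of Step 2. This gives the direct sum. ∎

The sections $s_f$ are not natural, so we pass to subquotients that are. Let $\Phi$ be a finite set of *marked points* in $\mathbb R^2\setminus\Gamma$, and let $\eta:\Phi\to\mathbb Z$. Say that $f$ *lies over* $\eta$ if $h_f|_\Phi=\eta$. Let $\mathrm{pr}_\eta$ be the sum of the $\mathrm{pr}_f$ for such $f$. Define
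$$F^\eta(\Gamma)=\mathrm{pr}_\eta\{\xi\in F(\Gamma):\ \mathrm{pr}_f\xi=0\text{ unless }h_f|_\Phi\le\eta\}.$$

**Lemma 6.**

1. *Foams disjoint from $\Phi\times[0,1]$ act on the modules $F^\eta$ through $V$. Relations among such foams that hold on $F$ also hold on $F^\eta$.*
2. *$F^\eta(\Gamma)=\bigoplus_{f\text{ over }\eta}\mathrm{pr}_\eta s_f(L_f)$. In particular it is graded free, and it equals $L_f$ if $f$ is the only splitting over $\eta$.*
3. *Let $\Phi'\supset\Phi$. List the extensions $\eta_1,\eta_2,\dots$ of $\eta$ to $\Phi'$ that occur, in an order refining the pointwise order. The submodules $\bigcap_{m'>m}\ker\mathrm{pr}_{\eta_{m'}}$ filter $F^\eta(\Gamma)$, and $\mathrm{pr}_{\eta_m}$ identifies the $m$-th quotient with $F^{\eta_m}(\Gamma)$.*

*Proof.* For a foam as in (1), heights are constant along the segments of $\Phi\times[0,1]$. So $V(G)$ commutes with every $\mathrm{pr}_\eta$, which gives (1).

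Let $I$ be a downward closed set of splittings. An element $\sum s_f(\lambda_f)$ has zero projections outside $I$ if and only if $\lambda_f=0$ for all $f\notin I$. To see this, consider a maximal $f\notin I$ with $\lambda_f\ne0$. Taking $I=\{f:h_f|_\Phi\le\eta\}$ gives (2). The same argument, applied among the splittings over $\eta$, gives (3). ∎

Let $D$ be a diagram, with $\Phi$ outside the small discs in which its crossings are resolved. Applying $F^\eta$ in place of $F_n$ gives a complex $C^\eta(D)$. If $\Phi$ has one point in each face of $D$, a splitting $f$ of $D$ is determined by $\eta=h_f|_\Phi$. We then write $C^f(D)$.

Lemma 6(3), applied to $\emptyset\subset\Phi$, gives the filtration of $C_n(D)\otimes R$ in Theorem A. It remains to identify the quotients $C^f(D)$.

## 5. Crossings with pure inputs

Call an edge *pure* if it is entirely red or entirely blue. Let $x$ be a crossing. Fix resolutions of all other crossings, and fix a splitting outside the disc of $x$ for which both incoming edges at $x$ are pure.

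**Lemma 7.**

1. *If the inputs have the same color, the splitting has a unique extension $f_s$ over each $W_s$. The maps $L_{f_s}\to L_{f_{s\pm1}}$ are, up to sign, the Rickard differentials on the tensor factor of that color.*
2. *If the inputs have different colors, put $k=|k_x|$. There is a unique extension $f_s$ for $s\le k$, and none for $s>k$. If $k_x<0$, the complex formed by the $L_{f_s}$ is contractible. If $k_x\ge0$, it is isomorphic to the Koszul complex on $L_{f_0}$ of the operators $e_m(U^A_x)-e_m(U^B_x)$, $1\le m\le k$, with the shifts of §1.2. Here $U^A_x$ is the red alphabet of the outgoing understrand and $U^B_x$ is the blue alphabet of the outgoing overstrand.*

*The isomorphisms are given by foams supported in the disc of $x$. All signs depend only on $s$ and on the thicknesses and heights in this disc.*

*Proof.* A splitting of the differential foam is determined by its boundary values, because every complementary region meets the top or the bottom. The sign in (7) is local, as claimed. Every monochrome surface of the differential foam is the trace of an isotopy.

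(1) The extension is clearly unique. For each red–blue pair of pigments, one of the two is absent from the disc. So $\delta=0$, and the cross factor is $1$.

(2) Let the inputs have thicknesses $l,r$, and call their colors the *left color* and the *right color*. The left output contains $k$ units of the left color. The lower rung and the right side of $W_s$ are purely of the right color. So the upper rung carries $l-k$ units of the left color and $k-s$ units of the right color. This proves the claim about extensions.

The web of the left color does not depend on $s$. It splits $l$ into $(k,l-k)$, and we let $U$ be the alphabet of its $k$-edge. For $s=0$, the web of the right color splits $r$ into $(r-k,k)$, and we let $Y$ be the alphabet of its $k$-edge. For general $s$ it is, up to coassociativity, the same web with a digon on this $k$-edge. The digon has alphabets $Y',Y''$ of sizes $k-s$ and $s$. So (F2) gives isomorphisms
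$$\iota_s:L_{f_0}\otimes_{\mathrm{Sym}(Y)}\mathrm{Sym}(Y'|Y'')\to L_{f_s}.$$

*The cross factor.* In a coloring of the differential foam, one pigment of the right color lies on the horizontal disc. Let $y$ be its variable. Together with a pigment of $U$, it undergoes an unzip if $x$ is positive and a zip if $x$ is negative. In both cases the pigment of $U$ is on the left. Every other red–blue pair undergoes an isotopy.

By the table, the exponent $\delta$ for these pairs is $1$ in two cases: $x$ is positive and the left color is red, or $x$ is negative and the right color is red. Otherwise it is $0$. Up to a constant sign, the cross factor is therefore
$$\varphi(y)=\begin{cases}\prod_{u\in U}(y-u)&\text{if the incoming overstrand is red, so }k_x=k,\\ 1&\text{if it is blue, so }k_x=-k.\end{cases}$$

*The differential.* Let $x$ be positive. We claim that
$$d\,\iota_s(\xi\otimes g)=\pm\,\iota_{s+1}\Big(\xi\otimes\sum_{y\in Y''}\frac{\varphi(y)\,g(Y'\cup y\mid Y''\setminus y)}{\prod_{y'\in Y''\setminus y}(y-y')}\Big),\qquad |Y''|=s+1.\tag{8}$$
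Close up the foams of the right color on both sides by an arbitrary foam, and compare their evaluations (2). A coloring on the left of (8) is a coloring on the right together with a choice of $y\in Y''$ for the horizontal disc.

The monochrome surfaces on the two sides are homeomorphic. So are the bichrome surfaces with their separating circles, except for the pairs $\{y,y'\}$ with $y'\in Y''\setminus y$. Such a pair is separated by $\iota_s$ and rejoined by $d$. This adds one sphere with one separating circle, with $y$ on the left. It contributes $-1/(y-y')$, whichever pigment has the smaller index. This proves (8).

*The Koszul complex.* Let $S=\mathrm{Sym}(Y)$ and $E=S[y]/\prod_{y'\in Y}(y-y')$. This is a free $S$-module with basis $1,y,\dots,y^{k-1}$. Write $Y''=\{y_1,\dots,y_s\}$, and consider the classical map (compare [LT])
$$\textstyle\bigwedge^s_SE\to\mathrm{Sym}(Y'|Y''),\qquad g_1\wedge\dots\wedge g_s\mapsto\det(g_i(y_j))\big/\prod_{i<j}(y_i-y_j).$$
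Up to sign, it sends the monomial basis to the Schur polynomials in $Y''$ indexed by partitions in an $s\times(k-s)$ box. These form an $S$-basis, so the map is an isomorphism. By Laplace expansion, (8) becomes $\pm\,\varphi\wedge-$.

If $k_x<0$, then $\varphi=1$ is a basis vector of $E$, so the complex is contractible. If $k_x\ge0$, then in $E\otimes\mathrm{Sym}(U)$ we have
$$\varphi=\sum_{m=1}^k(-1)^m\big(e_m(U)-e_m(Y)\big)\,y^{k-m}.$$
So we obtain the stated Koszul complex. Its signs are normalized by rescaling basis elements by $\pm1$.

For the degrees, (5) gives $\mu(f_s)-\mu(f_0)=-ks$. The digon cup has degree $-s(k-s)$, and the Rickard shift is $-s$. The element $y^{k-m_1}\wedge\dots\wedge y^{k-m_s}$ maps to a polynomial of degree $2\sum(k-m_i)-s(s-1)$. These four numbers add up to $-2\sum m_i$, as required.

If $x$ is negative, the differential moves a pigment from $Y''$ to $Y'$. The same argument applies with $Y'$ and $Y''$ exchanged. Now $W_s$ corresponds to $\bigwedge^{k-s}E$, and $L_{f_0}$ is the last term of the Koszul complex. The shifts $-ks$ and $-s$ change sign, and the basis element omitting $y^{k-m_1},\dots,y^{k-m_s}$ has degree $2\sum m_i$. ∎

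**Lemma 8.** *Let $g$ be a splitting of a diagram $D$. If some crossing $x$ has pure inputs and $k_x<0$, then $C^g(D)$ is contractible.*

*Proof.* First filter by the resolutions of the other crossings. Then use Lemma 6(3) to mark all faces outside the disc of $x$. The resulting quotients are contractible by Lemma 7(2). So $C^g(D)$ is a bounded acyclic complex of graded free modules, and is therefore contractible. ∎

## 6. Proof of Theorem A

Fix a splitting $f$ of $D$.

**Step 1: insert digons.** Just before each crossing, insert a digon into each of its two incoming edges. The two sides of the digon have the red and blue thicknesses of that edge. Put the red side on the left at a positive crossing, and on the right at a negative crossing. This gives a diagram $D_1$ and a splitting $f_1$ for which the sides of the new digons are pure. We claim that
$$C^f(D)\cong q^{-\sum_x\varepsilon_x(a_ob_o+a_ub_u)}\,C^{f_1}(D_1).\tag{9}$$

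Insert the digons one at a time, and let the digon in question have thicknesses $a,b$. Suppose red is on the left. Then the height inside the digon is the least possible one. By Lemma 6(3), the complex with the digon marked is a subcomplex of the complex with the digon unmarked. Compose this inclusion with the digon cap.

The cross factor is $1$, since $\delta=-u_Rv_L=0$ for every red $u$ and blue $v$. The red and blue parts of the cap are traces of isotopies. Splittings of the resolutions on the two sides correspond by an order-preserving bijection $g'\leftrightarrow g$. By (7), the cap maps $V_{g'}$ to $V_g$ and restricts to an isomorphism $L_{g'}\to L_g$. Both chain groups are filtered with these quotients, by Lemma 6. So the composite is an isomorphism of complexes, of degree $-ab$.

Suppose red is on the right. Then the height inside the digon is the greatest possible one. Use the digon cup, followed by projection onto the top quotient. Now $\delta=-u_Lv_R=0$, and the same argument gives an isomorphism of degree $-ab$ in the opposite direction. This proves (9).

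**Step 2: slide the forks.** Place the marked point of each new digon near its split vertex. At each crossing $x$, slide the two merge vertices through the crossing, inside a disc that avoids the marked points. Call the result $D_2$, and let $\eta$ be the heights of $f_1$ at the marked points. By (F3) and Lemma 6(1),
$$C^{f_1}(D_1)\simeq C^\eta(D_2).$$
By Lemma 6(3), the right-hand side is filtered with quotients $C^g(D_2)$, where $g$ runs over the splittings of $D_2$ lying over $\eta$.

The crossing $x$ has become four crossings, entered by four pure strands. Suppose $C^g(D_2)$ is not contractible.

* At the first crossing, the blue half of the overstrand meets the red half of the understrand. Here $k\le0$, so $k=0$ by Lemma 8. Both strands therefore stay pure.
* At the next two crossings, red meets red and blue meets blue. Their outputs are pure.
* At the last crossing, the red half $a_o$ of the overstrand meets the blue half $b_u$ of the understrand. Here $k\ge0$. The outgoing overstrand of $x$ has red thickness $a_o-k$, so $k=k_x$.

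Thus no such $g$ exists if $f$ is not admissible, and then $C^f(D)\simeq0$. If $f$ is admissible, exactly one splitting $g$ fits this description. All the complexes involved are bounded and graded free, so $C^\eta(D_2)\simeq C^g(D_2)$.

**Step 3: identify the remaining quotient.** For this $g$, every crossing of $D_2$ has pure inputs. So each resolution has at most one splitting extending $g$, and Lemma 7 applies at every crossing. The resulting identifications have disjoint supports and local signs, so they can be made simultaneously.

The first of the four crossings contributes only $W_0$, whose red and blue parts are plain strands. The middle two contribute the crossings of $D^A_f$ and $D^B_f$. The last one, together with the two merges, contributes the two rungs of thickness $k_x$ and the Koszul factors. Hence $C^g(D_2)$ is isomorphic to a quantum shift of $K_f$.

We compute the total shift from (5) and (9). The rotation terms give $M\operatorname{rot}(b)-N\operatorname{rot}(a)$. At a positive crossing, with $k=k_x$, the other contributions are as follows.

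| Source | Shift |
|---|---|
| equation (9) | $-a_ob_o-a_ub_u$ |
| the two splits | $\frac12(a_ob_o+a_ub_u)$ |
| the first three crossings | $0$ |
| $W_0$ at the last crossing | $\frac12k(a_o+b_u)$ |
| the two merges | $\frac12\big(a_u(b_u-k)+(a_o-k)b_o\big)$ |

Their sum is $\frac12k(a_o-b_o-a_u+b_u)$. At a negative crossing, left and right are exchanged and every entry changes sign. The total shift is $\nu(f)$, so $C^f(D)\simeq q^{\nu(f)}K_f$.

Finally, the filtration splits in each homological degree. So $C_n(D)\otimes R$ is an iterated mapping cone of its quotients. Replacing each quotient by a homotopy equivalent complex gives the last assertion of Theorem A. ∎

## 7. Proofs of the corollaries

**Proof of Corollary B.** By Proposition 3 and exactness of localization,
$$(C_n(D)\otimes R)[\Delta^{-1}]=\bigoplus_fC^f(D)[\Delta^{-1}].$$
This is a direct sum of complexes, since the differential commutes with the projections $\mathrm{pr}_\eta$.

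Suppose $f$ is admissible and some $k_x>0$. The resultant of $U^A_x$ and $U^B_x$ vanishes when the two alphabets are identified. So it lies in the ideal generated by the $e_m(U^A_x)-e_m(U^B_x)$, and it acts null-homotopically on $K_f$. It also divides $\Delta$, as in the proof of Proposition 3. Hence $K_f[\Delta^{-1}]$ is contractible.

Only the splittings with all $k_x=0$ remain. For a link diagram these are the splittings that are constant along components, and for them $K_f=C_M(L(\mathbf b_1))\otimes C_N(L(\mathbf b_2))$.

Two monic polynomials generating the unit ideal have invertible resultant, so they define a map $R[\Delta^{-1}]\to\Lambda$. Base change proves the case $l=2$. The general case follows by induction, since $P_1$ and $P_2\cdots P_l$ generate the unit ideal.

The substitution $X_i\mapsto X_i+\lambda$, applied to coefficients and decorations, commutes with the evaluation (2). So $C_{(X-\lambda)^N}\cong C_{X^N}$. With the Künneth theorem, this gives (1) over every field.

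For the last claim, take $P=X^M(X-1)^N$ over $\mathbb Z$. The quantum filtration on $C_P(K)$ has associated graded complex $C_{X^{M+N}}(K)$. The homology of $C_P(K)$ is $\mathrm{KhR}_M(K;\mathbb Z)\oplus\mathrm{KhR}_N(K;\mathbb Z)$. ∎

**Proof of Corollary C.** The filtration in Theorem A has free quotients, so it survives the graded base change $R\to\mathbb Z$ given by $X_i\mapsto0$. Take its spectral sequence, and then Euler characteristics. ∎

**Proof of Corollary D.** We show by induction on $n$ that $C_n(D)\otimes T$ has a filtration with the following properties. It is stable under decorations on the edges of $D$, and its quotients are free. Each quotient is either contractible or the stated Koszul complex of a state, on which the dot on an edge labeled $i$ acts by $X_i$. Each state occurs once.

For $n=1$ only the oriented resolution is nonzero. It has rank one and shift $\prod_x(t/q)^{\varepsilon_x}$.

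For $n>1$ take $(M,N)=(n-1,1)$. All edges have thickness $1$, so they are pure. By Lemmas 7 and 8, each $C^f(D)$ is contractible or *isomorphic* to $q^{\nu(f)}K_f$, compatibly with decorations. Both $D^A_f$ and $D^B_f$ are uncolored link diagrams, and $C_1(D^B_f)$ has rank one with all dots acting by $X_n$.

The filtration of $C_{n-1}(D_f^A)$ given by induction is stable under the Koszul operators, so it induces a filtration of $K_f$. States of $D$ correspond bijectively to pairs consisting of an admissible $f$ and a state of $D^A_f$. Each red–blue turn contributes $q^{\varepsilon_x}(1+(tq^{-2})^{\varepsilon_x})$ to the graded rank. The rotation terms add up to
$$\sum_{i<j}\big(\operatorname{rot}(c_j)-\operatorname{rot}(c_i)\big)=\sum_i(2i-n-1)\operatorname{rot}(c_i).$$
This completes the induction. Cancelling the contractible quotients proves the corollary. ∎
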